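\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\Lam}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sym}{Sym}

\title[Hyperelliptic groups]{The order and the solvability of hyperelliptic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

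\begin{abstract}
We show that the largest order of the group of a hyperelliptic manifold grows exponentially with the dimension, whereas the classical bounds are factorial. The upper bound holds for all compact flat and almost flat manifolds. We also show that the group is solvable up to complex dimension $14$, and we describe the first non solvable cases, in dimension $15$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a non trivial finite group acting freely and without translations on a complex torus $T=V/\Lam$ of dimension $n$. The quotient $X=T/G$ is called a hyperelliptic manifold, and $G$ is said to be hyperelliptic in dimension $n$. By Yau's theorem, the tori and the hyperelliptic manifolds are exactly the compact K\"ahler manifolds with $c_1=c_2=0$ in real cohomology (see \cite{Catanese}). They are flat, and $G$ is the holonomy group.

The first step in their classification is to find the groups. These are cyclic for $n=2$. For $n=3$ they are known by the work of Uchida and Yoshihara \cite{U-Y}, Lange \cite{Lange}, and Catanese and Demleitner \cite{C-D}: here the first non Abelian group, $D_4$, appears. For $n=4$ Demleitner \cite{Dem} found $79$ groups, all solvable, and much of his work consists in bounding their orders. On the other hand, it follows from \cite{A-K} that every non trivial finite group is hyperelliptic in some dimension. We ask how large $G$ can be in dimension $n$, and for which $n$ it must be solvable.

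The bounds for $|G|$ in arbitrary dimension that we know of use only the inclusion $G\subset \GL(d,\ZZ)$, $d=2n$. They go back to Minkowski \cite{Minkowski}, and for large $d$ the optimal one is $2^d\,d!$ (Feit; see Friedland \cite{Friedland}). Without freeness the factorial cannot be removed, since a group of order $6^n\,n!$ acts linearly on the $n$-th power of the equianharmonic elliptic curve.

As for solvability, Lutowski and Szczepa\'nski \cite{L-S} answered a question of Hillman \cite{Hillman} by showing, with the help of a computer, that compact flat manifolds of real dimension at most $14$ have solvable holonomy. This covers the hyperelliptic manifolds with $n\le 7$.

We write $\chi_j$ for an irreducible character of degree $j$, and prove the following.

\begin{thm}\label{main}
Let $X=T/G$, $T=V/\Lam$, be a hyperelliptic manifold of complex dimension $n$.

\smallskip
(I) There is an absolute constant $C$ such that the holonomy group of every compact flat Riemannian manifold of real dimension $d$ has order at most $C^d$. Hence
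$$|G|\le C^{2n}.$$
For every $n\geq 2$ the order $|G|=3^{n-1}$ occurs.

\smallskip
(II) If $n\le 14$, then $G$ and $\pi_1(X)$ are solvable.

\smallskip
(III) If $n=15$ and $G$ is not solvable, then $G$ has a subgroup $H$ such that
\begin{align*}
&H\cong A_5, && V|_H=\chi_3+\chi_3'+\chi_4+\chi_5, \quad\text{or}\\
&H\cong \PSL(2,7), && V|_H=\chi_7+\chi_8 .
\end{align*}
Then $h^{1,0}(X)=h^{2,0}(X)=0$, and $X$ is projective. In the first case $T$ is isogenous to $A^3\times E_1^4\times E_2^5$, and in the second to $E_1^7\times E_2^8$. Here $E_1,E_2$ are elliptic curves and $A$ is an Abelian surface with real multiplication by $\QQ(\sqrt5)$.

Both cases occur with $G=H$. The corresponding components of the Teichm\"uller space are products of $4$, respectively $2$, upper halfplanes.
\end{thm}

The bound in (I) extends to almost flat manifolds (Remark \ref{almostflat}). The constant which we obtain is effective but very large, and we do not determine the best one. Part (II) contains the theorem of \cite{L-S}, because a flat manifold of real dimension $d$ gives rise to a hyperelliptic manifold of complex dimension $d$ with the same group. The existence assertion in (III) is not new: it follows in this way from flat manifolds found in \cite{HMSS} and \cite{Plesken}.

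The reduction to minimal non solvable groups is taken from \cite{Hillman} and \cite{L-S}. The use of blocks and Brauer trees for flat manifolds is due to Plesken \cite{Plesken} and to Hiss and Szczepa\'nski \cite{H-S}. Part (I) uses the classification of the finite simple groups, while (II) and (III) use only Thompson's list of the minimal ones. No computer calculation is needed.

\section{Proof of part (I) of the main theorem}

In this section $\Ga$ is the fundamental group of a compact flat manifold of real dimension $d$. Thus $\Ga$ is torsion free, and we have an exact sequence
$$0\to\Lam\cong\ZZ^d\to\Ga\to G\to 1,\qquad G\subset \GL(\Lam)\ \text{ finite}.$$
Let $v_p$ be the $p$-adic valuation. Minkowski's theorem \cite{Minkowski} gives
\begin{equation}\label{mink}
v_p(|G|)\le\sum_{j\ge0}\Big\lfloor \frac{d}{p^j(p-1)}\Big\rfloor\le 2d .
\end{equation}

We shall bound the product of the orders of the composition factors of $G$. The idea is that a large simple factor must act on a large module, since otherwise one of its elements of prime order would lift to a torsion element of $\Ga$.

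Recall that the Frattini subgroup $\Phi(U)$ of a finite group $U$ is the intersection of its maximal subgroups, and that it is nilpotent. A section of $G$ is a quotient of a subgroup of $G$.

\begin{lemma}\label{modp}
Let $p$ be a prime. Every element of order $p$ of the finite group $\overline\Ga:=\Ga/p\Lam$ lies in $\Lam/p\Lam$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\notin\Lam$ and that $\gamma^p$ is the translation by $p\la$, with $\la\in\Lam$. Since $\gamma$ commutes with $\gamma^p$, it commutes with the translation $t_\la$. Then $t_\la^{-1}\gamma$ has order $p$, a contradiction.
\end{proof}

Let $k:=\overline{\FF}_p$, and let $S$ be a non Abelian simple group. We call a real number $c\ge2$ a \emph{$p$-bound} for $S$ if $S$ has a subgroup $B$, of order divisible by $p$, such that
$$H^2(B,D)=0\quad\text{for every irreducible $kS$-module $D$ with } \dim D<c .$$
The main point is that $p$-bounds can be added.

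\begin{prop}\label{additive}
Let $Q=S_1\times\dots\times S_t$ be a section of $G$, with $S_i$ non Abelian simple, and let $c_i$ be a $p$-bound for $S_i$. Then
$$c_1+\dots+c_t\le 3d .$$
\end{prop}

\begin{proof}
Some subgroup of $\overline\Ga$ maps onto $Q$, with $\Lam/p\Lam$ in the kernel. Inside it choose a subgroup $U$ which is minimal among those mapping onto $Q$, and let $K:=\ker(U\to Q)$. By minimality $K\subset\Phi(U)$. Hence $K=K_p\times K_{p'}$, where $K_p$ is a $p$-group and $K_{p'}$ has order prime to $p$. By Lemma \ref{modp}, all the elements of order $p$ of $U$ lie in $K$.

Let $M_1,\dots,M_s$ be the chief factors of $U$ in a chief series of $U$ between $1$ and $K_p$. The nilpotent normal subgroup $K$ centralizes them, so they are $\FF_pQ$-modules. Put $M:=\bigoplus_j M_j\otimes k$. By \eqref{mink},
$$\dim M\le v_p(|\overline\Ga|)\le 3d .$$

We claim that, for each $i$, the restriction of $M$ to $S_i$ has a composition factor of dimension at least $c_i$. Otherwise, let $B\subset S_i$ be as in the definition of a $p$-bound. The long exact cohomology sequences give $H^2(B,M_j)=0$ for all $j$. Therefore $B$ lifts, one chief factor at a time, to a subgroup of $U/K_{p'}$. So $U/K_{p'}$ has an element of order $p$ outside $K/K_{p'}$. This lifts to an element of order $p$ of $U$ outside $K$, a contradiction.

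The composition factors of the $kQ$-module $M$ have the form $D_1\otimes\dots\otimes D_t$, with $D_i$ an irreducible $kS_i$-module. Assign to each index $i$ one such factor with $\dim D_i\ge c_i$. A product of numbers $\ge2$ is at least their sum. Hence the dimension of each factor is at least the sum of the $c_i$ assigned to it, and $\sum c_i\le\dim M$.
\end{proof}

\begin{lemma}\label{types}
There is an absolute constant $a$ such that every finite non Abelian simple group $S$ is of one of the following types:
\begin{itemize}
\item[(1)] $|S|\le a$;
\item[(2)] $S$ is of Lie type in characteristic $2$ or $3$;
\item[(3)] $S$ has a $3$-bound or a $5$-bound $c$ such that $(\log|S|)^{3/2}\le a c$.
\end{itemize}
\end{lemma}

\begin{proof}
By the classification, it suffices to treat the alternating groups of large degree and the groups of Lie type in characteristic $r\ge5$.

Let $S=A_m$, with $m$ large, and let $p=5$. By a theorem of James \cite{James}, an irreducible $k\Sym(m)$-module of dimension less than $m(m-5)/2$ is, up to the sign character, a composition factor of the permutation module $k^m$. So an irreducible $kA_m$-module $D$ of dimension less than $c:=m(m-5)/4$ is a composition factor of $k^m$.

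Choose $l\in\{m-1,m\}$ not divisible by $5$, and let $B:=A_l$. The $B$-module $k^l$ is the direct sum of $k$ and of an irreducible module. Hence every $B$-composition factor of $D$ is a direct summand of $k^l$. By Shapiro's lemma
$$H^2(A_l,k^l)=H^2(A_{l-1},k)=0,$$
since $A_{l-1}$ is perfect with Schur multiplier of order $2$. Thus $c$ is a $5$-bound, and $(\log|S|)^{3/2}\le(m\log m)^{3/2}=O(c)$.

Now let $S$ be of Lie type over $\FF_q$, in characteristic $r\geq5$, and let $p=3$. Let $\ell$ be the rank of the ambient algebraic group, so that $|S|\le q^{4\ell^2}$. By the bounds of Landazuri and Seitz \cite{La-Se}, every non trivial irreducible $kS$-module has dimension at least $c:=(q^\ell-1)/2\geq 2$. The group $S$ contains a subgroup $B$ isomorphic to $\SL(2,r)$ or $\PSL(2,r)$. This subgroup is perfect, has order divisible by $3$, and has Schur multiplier of order at most $2$. So $H^2(B,k)=0$, and $c$ is a $3$-bound. Finally $\log|S|=O((\log c)^2)$.
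\end{proof}

The Abelian factors are handled by a standard argument, which does not use that $\Ga$ is torsion free. For a finite group $H$, let $\alpha(H)$ be the product of the orders of its Abelian composition factors.

\begin{lemma}\label{abelian}
We have $\alpha(G)\le 2^{5d}$.
\end{lemma}

\begin{proof}
We first show, by induction on the order, that every finite group $H$ has a solvable subgroup of order at least $\alpha(H)$. Let $N$ be a minimal normal subgroup. If $N$ is Abelian, take the inverse image of such a subgroup of $H/N$. Otherwise let $H_1$ be the normalizer in $H$ of a non trivial Sylow subgroup of $N$. Then $H_1\ne H$, and $H=NH_1$ by the Frattini argument. So $\alpha(H_1)\ge\alpha(H/N)=\alpha(H)$, and induction applies to $H_1$.

Now let $H\subset G$ be solvable, and let it act on the direct sum of the composition factors of the $H$-module $\Lam/2\Lam$. The kernel is a $2$-group, of order at most $2^{2d}$ by \eqref{mink}. By the theorem of P\'alfy and Wolf \cite{Palfy,Wolf}, a completely reducible solvable group of linear maps of a finite vector space $Y$ has order at most $|Y|^{9/4}$. Hence $|H|\le 2^{2d+9d/4}$.
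\end{proof}

We can now prove the upper bound. The order of a non Abelian simple group is divisible by $4$, so by \eqref{mink} the group $G$ has at most $d$ non Abelian composition factors. Those of type (1) therefore contribute at most $a^d$ to $|G|$.

The order of a simple group of Lie type in characteristic $r$ is at most the cube of the order of its Sylow $r$-subgroup. By \eqref{mink}, the factors of type (2) contribute at most $6^{6d}$.

To treat type (3), we arrange the factors in layers. Put $G_1:=G$. As long as $G_j$ is not solvable, let $\overline G_j$ be its quotient by the solvable radical, and let $Q_j$ be the socle of $\overline G_j$. Then $Q_j$ is a product of $t_j$ non Abelian simple groups, and $\overline G_j$ embeds in its automorphism group. Let $G_{j+1}\subset\Sym(t_j)$ be the permutation group induced on these $t_j$ factors.

The outer automorphism group of a finite simple group is solvable. So the non Abelian composition factors of $G$ are exactly the simple factors of the sections $Q_1,Q_2,\dots$. Moreover
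$$t_1\le d,\qquad t_{j+1}\le \tfrac12\, v_2(t_j!)\le \tfrac12\, t_j .$$

Apply Proposition \ref{additive} twice, for $p=3$ and for $p=5$, to the factors of type (3) of $Q_j$. Summing over these factors $S$, we get $\sum(\log|S|)^{3/2}\le 6ad$. By H\"older's inequality,
$$\sum\log|S|\le t_j^{1/3}(6ad)^{2/3}\le (6a)^{2/3}\,2^{-(j-1)/3}\,d .$$
The sum over $j$ is at most $5(6a)^{2/3}d$. Together with Lemma \ref{abelian}, this gives $|G|\le C^d$.

For the last assertion of (I), let $\zeta:=e^{2\pi i/3}$ and $E:=\CC/\ZZ[\zeta]$. The point $u:=(1-\zeta)/3\in E$ has order $3$ and is fixed by $\zeta$. Let $(b_1,\dots,b_{n-1})\in(\ZZ/3)^{n-1}$ act on $E^n$ by
$$z_j\mapsto \zeta^{b_{j-1}}z_j+b_ju\qquad(1\le j\le n,\ \ b_0=b_n=0).$$
The linear part is faithful. If $j$ is the first index with $b_j\ne0$, then the $j$-th coordinate is translated by $b_ju\neq 0$, so the action is free. This proves (I).

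\begin{rem}\label{almostflat}
Let $\Ga$ be the fundamental group of an almost flat manifold, that is, of an infranilmanifold, of dimension $d$. Then $\Ga$ is torsion free, and its maximal normal nilpotent subgroup $N$ has finite index and Hirsch length $d$. We claim that again $|\Ga/N|\le C^d$.

The group $G=\Ga/N$ acts faithfully on $N/[N,N]$ modulo torsion, a lattice of rank at most $d$. So \eqref{mink} and Lemma \ref{abelian} still hold, and only Proposition \ref{additive} has to be adapted.

Let $N_e$ be the subgroup generated by the $p^e$-th powers in $N$. For large $e$, all the elements of order $p$ of $\overline\Ga:=\Ga/N_e$ lie in $N/N_e$. Otherwise, by compactness, there would be a subgroup $\Ga_0\supset N$, with $|\Ga_0/N|=p$, whose pro-$p$ completion has torsion. But $N$ has the same $\FF_p$-cohomology as its pro-$p$ completion, by induction along a central series with infinite cyclic factors. By the Hochschild--Serre spectral sequence, so does $\Ga_0$. Its completion therefore has finite cohomological dimension, and is torsion free.

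Now repeat the proof of Proposition \ref{additive}, keeping in $M$ only one $M_j$ from each isomorphism class. The chief factors inside $N/N_e$ are composition factors of the reductions modulo $p$ of the upper central quotients of $N$. These are lattices of total rank $d$, so we still have $\dim M\le 3d$.
\end{rem}

\section{Proof of parts (II) and (III) of the main theorem}

Let $X=T/G$, $T=V/\Lam$, be hyperelliptic of dimension $n$, and let $\ep\in H^2(G,\Lam)$ be the class of the extension $\pi_1(X)$. The action is free exactly when $\ep$ restricts non trivially to every subgroup of prime order. Put $\Lam_p:=\Lam\otimes\ZZ_p$. The image $\ep_p\in H^2(G,\Lam_p)$ of $\ep$ then restricts non trivially to every non trivial $p$-subgroup. We identify $\overline{\QQ}_p$ with $\CC$, in order to speak of the character of a $p$-adic lattice.

We say that an irreducible character $\psi$ \emph{occurs} if it is a constituent of $\Lam\otimes\CC=V\oplus\overline V$. Then all its Galois conjugates occur. Let $V(\psi)\subset V$ be the sum of the isotypical components belonging to these conjugates. If $\psi$ occurs, then
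\begin{equation}\label{weight}
\dim V(\psi)\ge\psi(1)\,[\QQ(\psi)\cap\RR:\QQ].
\end{equation}

Suppose that $G$ is not solvable. Its subgroups also act freely on $T$, so we may assume that \emph{all proper subgroups of $G$ are solvable}. Then $G$ is perfect. Every proper normal subgroup lies in every maximal subgroup, since otherwise $G$ would be their product, hence solvable. Setting $F:=\Phi(G)$, we conclude that
$$S:=G/F$$
is a non Abelian simple group whose proper subgroups are solvable. By Thompson's theorem \cite{Thompson}, $S$ is one of the following:
\begin{itemize}
\item $A_5=\PSL(2,4)$, or $\PSL(3,3)$;
\item $\PSL(2,2^r)$, $\PSL(2,3^r)$ or $\Sz(2^r)$, with $r$ an odd prime;
\item $\PSL(2,q)$, with $q\ge7$ a prime and $q\equiv\pm2 \pmod 5$.
\end{itemize}

Let $p$ be a prime dividing $|S|$, and write the nilpotent group $F$ as $F_p\times F_{p'}$. Let $W_p$ be the sum of the irreducible subrepresentations of $V$ which are trivial on $F_{p'}$ and non trivial on $F_p$. The sum
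\begin{equation}\label{sum}
V^F\oplus\bigoplus_p W_p\subset V
\end{equation}
is direct.

Consider the beginning of the minimal projective resolution over $\ZZ_pS$,
$$0\to R_p\to P_1\to P_0\to\ZZ_p\to0 .$$
Let $\om_p$ be the character of $R_p$; its constituents belong to the principal $p$-block of $S$. For every $\ZZ_pS$-lattice $L$, each class in $H^2(S,L)$ is the image of the class of this sequence under a homomorphism $R_p\to L$. In particular $H^2(S,L)=0$, unless $L$ and $R_p$ have a common irreducible constituent.

We show first that each prime $p$ makes its own contribution to \eqref{sum}.

\begin{prop}\label{alternative}
For every prime $p$ dividing $|S|$, at least one of the following holds.
\begin{itemize}
\item[$(a_p)$] Some irreducible constituent of $\om_p$, viewed as a character of $G$, occurs.
\item[$(b_p)$] $W_p\ne0$, and every element of $F_p$ has the eigenvalue $1$ on $W_p$.
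\end{itemize}
\end{prop}

\begin{proof}
Let $L\subset\Lam_p$ be the sublattice fixed by $F_{p'}$. Since $|F_{p'}|$ is invertible in $\ZZ_p$, the lattice $L$ is a direct summand, and the complementary summand has no $G$-cohomology. So $\ep_p\in H^2(G,L)$.

Let $L_0\subset L$ be the kernel of $\sum_{f\in F_p}f$. It has the character of $W_p\oplus\overline{W_p}$. The quotient $M:=L/L_0$ is a lattice on which $F$ acts trivially.

Suppose that $\ep_p$ maps to zero in $H^2(G,M)$. Then it comes from $H^2(G,L_0)$, so $L_0\ne0$. For $1\ne f\in F_p$ we also get $H^2(\langle f\rangle,L_0)\ne0$. This group is a quotient of the group of $f$-invariants of $L_0$, hence $(b_p)$ holds.

Suppose instead that the image of $\ep_p$ in
$$H^2(G,M)\cong H^1(G,M_\QQ/M),\qquad M_\QQ:=M\otimes\QQ_p,$$
is not zero, and represent it by a cocycle $c\colon G\to M_\QQ/M$. The restriction of $c$ to $F$ is a $G$-equivariant homomorphism. So $c(F)=M'/M$ for a $\ZZ_pS$-lattice $M'\supset M$, and modulo $M'$ the cocycle $c$ descends to $S$.

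If $(a_p)$ fails, then $H^1(S,M_\QQ/M')\cong H^2(S,M')=0$. After adding a coboundary, which does not change $c|_F$, we may then assume that $c(G)\subset c(F)$. For every $g\in G$ there is now an $f\in F$ such that $c(fg)=c(f)+c(g)=0$. So $G$ is generated by $F$ and the subgroup $\{g\mid c(g)=0\}$. As $F=\Phi(G)$, we get $c=0$, a contradiction.
\end{proof}

Let $m$ be the smallest index of a proper subgroup of $S$. Note that $m\ge p$. Every proper subgroup of $G$ also has index at least $m$, because the maximal subgroups contain $F$.

\begin{lemma}\label{b}
Assume that $(b_p)$ holds.
\begin{itemize}
\item[(1)] If $p\ge5$, then $\dim W_p\ge p(p-1)/2$.
\item[(2)] If $p=3$, then $\dim W_3\ge\min(m,12)$.
\item[(3)] If $p=2$ and $S=A_5$, then $\dim W_2\ge6$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be an irreducible constituent of $W_p$; then $V(\psi)\subset W_p$. Let $\overline G\subset\SL(\psi(1),\CC)$ and $P$ be the images of $G$ and $F$ in this representation. Then $P$ is a non trivial $p$-group, $P\subset\Phi(\overline G)$, and $\overline G/P=S$. Let $Z\neq1$ be the group of the elements $z$ of the centre of $P$ with $z^p=1$.

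\smallskip
\textbf{Case 1:} $Z$ does not consist of scalars. By Clifford's theorem, the characters of $Z$ contained in $\psi$ are conjugate, hence non trivial. If they all had the same kernel, then $Z$ would have order $p$. It would then be central in the perfect group $\overline G$, hence scalar. So there are at least $m$ different kernels. Thus $\psi(1)\ge m$, and the Galois conjugates of $\psi$ contain at least $m(p-1)$ different characters of $Z$. This gives $\dim V(\psi)\ge m(p-1)/2$.

\smallskip
\textbf{Case 2:} $Z$ consists of scalars. Then $p$ divides $\psi(1)$, since the determinant is $1$, and $\QQ(\psi)$ contains the $p$-th roots of unity. By \eqref{weight}, $\dim V(\psi)\ge p(p-1)/2$. Moreover, an element of $F_p$ mapping to a generator of $Z$ does not have the eigenvalue $1$ on $V(\psi)$.

\smallskip
This proves (1). It also shows, by $(b_p)$, that either some constituent of $W_p$ is in Case 1, or $W_p$ contains two different spaces $V(\psi)$ belonging to Case 2.

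Let $p=3$. The perfect finite irreducible subgroups of $\SL(3,\CC)$ are $A_5$, $\PSL(2,7)$ and the triple cover of $A_6$ \cite{Blichfeldt}. Only the last one has a non trivial centre, and $S\neq A_6$. So in Case 2 we have $\psi(1)\ge6$, and (2) follows.

Let $p=2$ and $S=A_5$. If $\psi(1)=2$, then $\overline G$ is the binary icosahedral group and $\QQ(\psi)=\QQ(\sqrt5)$. So in Case 2 we always have $\dim V(\psi)\ge4$.

It remains to exclude $\psi(1)=5$ in Case 1. There $Z$ has five eigenlines, whose stabilizers are maximal subgroups and so contain $P$. Hence $P$ consists of diagonal matrices of determinant $1$, and $A_5$ acts on it by permuting the entries. All the composition factors of the $A_5$-module $P$ are then isomorphic to $\{x\in\FF_2^5\mid\sum x_i=0\}$. This module is projective, being the reduction of the character $\chi_4$ of defect zero. So $H^2(A_5,P)=0$, and $P$ has a complement in $\overline G$. This contradicts $1\neq P\subset\Phi(\overline G)$.
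\end{proof}

\begin{lemma}\label{a}
For $S=A_5$ we have
$$\om_2=\chi_5,\qquad \om_3=\chi_4,\qquad \om_5=\chi_3+\chi_3' .$$
For odd $p$, the characters $\om_p$ in the following cases are as indicated.
\begin{center}
\begin{tabular}{llll}
$S$ & $p$ & Brauer tree & $\om_p$\\ \hline
$\PSL(2,q)$ & $p\mid q-1$ & $1,\ (q+1)^*,\ q$ & $\chi_q$\\
$\PSL(2,q)$ & $p\mid q+1$ & $1,\ q,\ (q-1)^*$ & $(q-1)^*$\\
$\PSL(2,q)$ & $p=q\ge7$ & $1,\ q-1,\ q+1,\ \dots$ & $\chi_{q+1}$\\
$\Sz(q)$ & $p\mid q-1$ & $1,\ (q^2+1)^*,\ q^2$ & $\chi_{q^2}$\\
$\PSL(3,3)$ & $p=13$ & $1,\ 12,\ 27,\ 16^*$ & $\chi_{27}$
\end{tabular}
\end{center}
Here $j^*$ denotes the sum of the exceptional characters of the principal $p$-block, each of degree $j$.
\end{lemma}

\begin{proof}
Minimal resolutions are compatible with finite extensions of $\ZZ_p$, so we may work over a splitting ring.

In the cases of the table the Sylow $p$-subgroups are cyclic. The Brauer tree of the principal block is a line, whose consecutive vertices have the listed degrees \cite{Bu1,Bu2,JLPW}. Let $1,\theta_1,\theta_2$ be the first three vertices. By Green's theorem \cite{Green}, $P_0$ and $P_1$ have the characters $1+\theta_1$ and $\theta_1+\theta_2$. So $\om_p=\theta_2$. Taking $q=4$ gives $\om_3$ and $\om_5$ for $A_5$.

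The principal $2$-block of $A_5$ has simple modules $k,D,D'$, with $D,D'$ of dimension $2$. The characters $\chi_3,\chi_3',\chi_5$ reduce to $k+D$, $k+D'$, $k+D+D'$. Moreover $H^1(A_5,k)=0$, while $H^1(A_5,D)$ and $H^1(A_5,D')$ have dimension $1$. So $P_0$ has the character $1+\chi_3+\chi_3'+\chi_5$, and $P_1$ has the character $(\chi_3+\chi_5)+(\chi_3'+\chi_5)$. Hence $\om_2=\chi_5$.
\end{proof}

From now on we assume that $n\le15$. By Lemma \ref{b}, condition $(a_p)$ holds for every prime $p\ge7$ dividing $|S|$.

\begin{lemma}\label{three}
The group $S$ is $A_5$, $\PSL(2,7)$ or $\PSL(2,8)$.
\end{lemma}

\begin{proof}
For $\PSL(2,q)$ with $q\ge17$ prime take $p=q$, and for $\PSL(3,3)$ take $p=13$. For odd $r\geq 3$, the numbers $2^r-1$ and $(3^r-1)/2$ are prime to $30$. So for $\Sz(q)$, and for $\PSL(2,q)$ with $q=2^r\ge32$ or $q=3^r\geq 27$, we can take a prime $p\ge7$ dividing $q-1$. In all these cases $\om_p$ is irreducible of degree greater than $15$, contradicting $(a_p)$.

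For $\PSL(2,13)$ take $p=7$. The constituents of $\om_7$ have degree $12$ and a real cubic field of values, so \eqref{weight} gives $n\ge36$.
\end{proof}

\begin{prop}\label{eight}
The group $S$ is not $\PSL(2,8)$.
\end{prop}

\begin{proof}
Otherwise $V^F$ contains $\chi_8$, by $(a_7)$. Since $m=9$, Lemma \ref{b} and \eqref{sum} exclude $(b_3)$. So one of the four characters of degree $7$ occurs. Three of them have a real cubic field of values, and are excluded by \eqref{weight}. Therefore $V=\chi_7+\chi_8$, with $\chi_7$ rational. As $V$ is faithful, $G=S$.

The class $\ep_3$ comes from a homomorphism $R_3\to\Lam_3$. Since $\chi_8$ is not a constituent of $\om_3$, the image $L$ of this homomorphism is $\chi_7$-isotypical.

The Hurwitz group $\PSL(2,8)$ has elements $x,y$ such that $x$, $y$, $xy$ have orders $2$, $3$, $7$. Then $xy^2=(yx)^{-1}$ also has order $7$. The values of $\chi_7$ on elements of orders $2,3,7$ are $-1,-2,0$. So in this representation the projector $e:=(1+y+y^2)/3$ has rank $1$, and $xe$ has trace $-1/3$. Hence $exe=-e/3$. For every $\la\in L$ fixed by $y$ we obtain
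$$\la=-(1+y+y^2)\,x\la .$$
Thus $H^2(\langle y\rangle,L)=0$. So $\ep_3$ restricts to zero on $\langle y\rangle$, a contradiction.
\end{proof}

\begin{prop}\label{last}
We have $n=15$ and $F=1$. Either $G=\PSL(2,7)$ and $V=\chi_7+\chi_8$, or $G=A_5$ and $V=\chi_3+\chi_3'+\chi_4+\chi_5$.
\end{prop}

\begin{proof}
Let $S=\PSL(2,7)$. By $(a_7)$, the space $V^F$ contains $\chi_8$. Suppose that $(b_3)$ holds. Since $m=7$, we get $\dim W_3\geq 7$, so $V^F=\chi_8$ and $W_2=0$. Then $(b_2)$ fails. Also $(a_2)$ fails, because $\chi_8$ has $2$-defect zero. This contradicts Proposition \ref{alternative}. So $(a_3)$ holds, and $V=V^F=\chi_7+\chi_8$.

Let $S=A_5$. By Lemmas \ref{b} and \ref{a}, the primes $2,3,5$ contribute at least the following dimensions to \eqref{sum}:
$$
\begin{array}{l|ccc}
 & p=2 & p=3 & p=5\\ \hline
(a_p),\ \text{inside } V^F & 5&4&6\\
(b_p),\ \text{inside } W_p & 6&5&10
\end{array}
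$$
The contributions of different primes lie in different isotypical components. Since $5+4+6=15\ge n$, all three conditions $(a_p)$ hold, and $V=V^F=\chi_3+\chi_3'+\chi_4+\chi_5$.

In both cases $F=1$, because $V$ is faithful.
\end{proof}

This proves (II), since $\pi_1(X)$ is an extension of $G$ by an Abelian group.

Now let $G$ be any non solvable hyperelliptic group in dimension $15$. Proposition \ref{last} applies to a minimal non solvable subgroup $H$ of $G$, and gives the two cases of (III).

In both cases $V|_H$ is a sum of pairwise non isomorphic non trivial irreducible representations, all defined over $\RR$. So neither $V^\vee$ nor $\bigwedge^2V^\vee$ has non zero $H$-invariants. Hence $h^{1,0}(X)=h^{2,0}(X)=0$, and $X$ is projective by Kodaira's criterion. The image of $\QQ H$ in the endomorphism algebra of $T$ is
$$M_3(\QQ(\sqrt5))\times M_4(\QQ)\times M_5(\QQ),\qquad\text{respectively}\qquad M_7(\QQ)\times M_8(\QQ).$$
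The diagonal idempotents of these matrix algebras give the stated isogenies.

Compact flat manifolds of real dimension $15$ with holonomy group $H=A_5$ and $H=\PSL(2,7)$ exist by \cite{HMSS,Plesken}; explicit lattices and cocycles are listed in \cite[Section 5]{L-S}. Let $\Lam_0$ be the lattice of such a manifold, and let $\ep_0\in H^2(H,\Lam_0)$ be its class. Put $\Lam:=\Lam_0\oplus i\Lam_0\subset\Lam_0\otimes\CC$. The class $(\ep_0,0)\in H^2(H,\Lam)$ defines a free holomorphic action of $H$, without translations, on the $15$-dimensional torus $(\Lam_0\otimes\CC)/\Lam$.

Finally, let $G=H$. By \cite{C-C}, the component of the Teichm\"uller space containing $X$ is a component of the space of $H$-invariant complex structures on $\Lam\otimes\RR$. Each irreducible constituent of $\Lam\otimes\RR$ is absolutely irreducible and has multiplicity $2$. So such a structure amounts to one complex structure on $\RR^2$ for each constituent. The components are therefore $\HHH^4$ for $A_5$ and $\HHH^2$ for $\PSL(2,7)$, where $\HHH$ is the upper halfplane. This completes the proof of Theorem \ref{main}.

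\end{document}
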